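\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\PP}{\mathcal{PP}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathbf{g}}
\renewcommand{\S}{\mathfrak{S}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\par\medskip}

\title{Classification of the self-dual deformations\\ of the Hopf algebra of plane posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

ABSTRACT. Over a field of characteristic zero, we find all the parameters for which Foissy's four-parameter deformation
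of the Hopf algebra of plane posets is self-dual. Self-duality fails exactly when $q_2=-\alpha\beta q_1$ and
$q_4=-\alpha\beta^{-1}q_3$ for roots of unity $\alpha,\beta$ whose orders satisfy $1/N+1/M>1/2$.
For every other parameter with $q_3\neq 0$, the deformation is isomorphic to a quantization of $\FQSym$.\\

AMS CLASSIFICATION. 16T30, 16T05, 16E40, 06A11.

\tableofcontents

\section*{Introduction}

Plane posets span a Hopf algebra $\h_{\PP}$, which is isomorphic to the Hopf algebra $\FQSym$ of free quasi-symmetric functions.
In \cite{F}, Foissy deforms its coproduct and obtains a family $\h_q$, indexed by $q=(q_1,q_2,q_3,q_4)\in K^4$.
He proves that $\h_q$ is self-dual when the $q_i$ are algebraically independent, and when exactly one of $q_1,q_2$ is zero.
He also identifies $\h_q$ with a quantization of $\FQSym$ when $q_2=0$ and $q_1=q_3$.
The parameters $(q_1,0,1,0)$ are studied further in \cite{FB}.\\

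We replace these sufficient conditions by a necessary and sufficient one, in characteristic zero.
To two roots of unity $\alpha,\beta$, of orders $N,M$, we attach the plane
$$\Pi_{\alpha,\beta}=\{q\mid q_2=-\alpha\beta q_1,\ q_4=-\alpha\beta^{-1}q_3\},$$
and we call its points \emph{exceptional} if
$$\frac1N+\frac1M>\frac12.$$
Then $\h_q$ is self-dual if, and only if, it is cofree, if, and only if, $q$ is not exceptional (theorems \ref{cofree} and \ref{main}).
In this case, its isomorphism class does not depend on $(q_1,q_2)$, and it is a quantization of $\FQSym$ as soon as $q_3\neq0$.
For instance, the Hopf algebra $\h_{(q_1,q_2,1,1)}$ is isomorphic to $\FQSym$ exactly when $q_1\neq q_2$.
Besides two infinite families, the exceptional locus contains $28$ sporadic planes, with orders $\{3,3\}$, $\{3,4\}$ or $\{3,5\}$.\\

Two parts of this statement are within reach of known methods. Foissy proved in \cite{FC} that a free and cofree Hopf algebra
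is determined by its Hilbert series, and we only have to adapt this to a twisted compatibility.
Aguiar and Mahajan proved that a connected $t$-bimonoid is free if $t$ is not a root of unity \cite[chapter 13]{AM2},
extending a theorem of Loday and Ronco \cite{LR}, and that a Hadamard product of connected Hopf monoids is free if one factor is free \cite{AM1}.
These ideas give the cofreeness of $\h_q$ when $q$ lies on none of the planes $\Pi_{\alpha,\beta}$.
Our contribution concerns these planes, whose union is Zariski dense. There the dual of $\h_q$ comes from a Hadamard product
of two quantum shuffle algebras, neither of which is free, and we know of no earlier freeness criterion for such a product.\\

The proof is homological. We express the homology of the Hadamard product by means of bar complexes truncated by half-spaces.
Such complexes compute vanishing cycles in the work of Finkelberg, Kapranov and Schechtman \cite{FKS}, and our formula
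is a combinatorial form of the Plancherel formula for the Fourier--Sato transform \cite{KS}; no sheaf theory is needed here.
The untruncated complexes compute the homology of braid groups \cite{ETW}, for which vanishing lines are given in \cite{Ma}.
We need bounds that survive the truncation and that depend on the representation of the symmetric group.\\

Section 1 fixes the notations, and section 2 adapts the two known structure theorems.
Section 3 bounds the homology of one quantum shuffle algebra. These bounds are transferred to truncated complexes in section 4,
and to Hadamard products in section 5. The classification is obtained in section 6.

\section{Recalls and notations}

The field $K$ has characteristic zero. Algebras and coalgebras are graded and connected, with finite-dimensional components,
and morphisms and pairings are homogeneous. We put $[n]_t=1+t+\ldots+t^{n-1}$ and $[n]_t!=[1]_t\cdots[n]_t$.

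\subsection{Plane posets and their coproducts}

A \emph{plane poset} is a finite set with two partial orders $\leq_h$, $\leq_r$, any two distinct elements being comparable for exactly one of them.
A \emph{word on} a finite set $I$ is a word which uses each element of $I$ once. By \cite[theorem 3]{F}, a plane poset structure on $I$
amounts to a pair $(u,v)$ of words on $I$: we have $x<_hy$ if $x$ precedes $y$ in both words, and $x<_ry$ if $x$ precedes $y$ in $u$ only.
We write $h(P)$ and $r(P)$ for the numbers of pairs $x<_hy$ and $x<_ry$ in $P$.

The isoclasses of plane posets form a basis of $\h_{\PP}$. The product $m(P\otimes Q)$ is the disjoint union in which $P<_rQ$,
and $m'(P\otimes Q)$ is the one in which $P<_hQ$. For $X,Y\subseteq P$, let $h_X^Y$ and $r_X^Y$ count the pairs $(x,y)\in X\times Y$
such that $x<_hy$ and $x<_ry$ respectively. Then $\h_q=(\h_{\PP},m,\Delta_q)$, where
$$\Delta_q(P)=\sum_{P=X\sqcup Y}q_1^{h_X^Y}q_2^{h_Y^X}q_3^{r_X^Y}q_4^{r_Y^X}\,X\otimes Y.$$
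We denote by $\A_q$ the algebra dual to the coalgebra $\h_q$, with its dual basis of plane posets.
So $\h_q$ is cofree if, and only if, $\A_q$ is free.

\begin{defi}
Let $c,d\in K$. A \emph{$(c,d)$-bialgebra} is an algebra and a coalgebra such that, in Sweedler's notation with homogeneous terms,
$$\Delta(xy)=\sum c^{|x'||y''|}d^{|x''||y'|}\,x'y'\otimes x''y''.$$
It is \emph{self-dual} if it has a symmetric nondegenerate pairing with $\langle xy,z\rangle=\langle x\otimes y,\Delta(z)\rangle$ for all $x,y,z$.
\end{defi}

The graded dual of a $(c,d)$-bialgebra is a $(c,d)$-bialgebra. We write $\FQSym_{c,d}$ for the algebra $\FQSym$ of permutations,
with the shifted shuffle product and the coproduct
$$\Delta(\sigma)=\sum_{k=0}^n c^{k(n-k)-i_k}d^{i_k}\,\mathrm{st}(\sigma_1\ldots\sigma_k)\otimes\mathrm{st}(\sigma_{k+1}\ldots\sigma_n),$$
where $\mathrm{st}$ is the standardization and $i_k$ counts the pairs $i\leq k<j$ with $\sigma_i>\sigma_j$.
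We use the following results of \cite{F} (theorems 6, 27 and 40, proposition 23 and corollary 36).

\begin{theo}\label{foissy}\begin{enumerate}
\item $\h_q$ is a $(q_3,q_4)$-bialgebra, free as an algebra, and $(\h_{\PP},m',\Delta_q)$ is a $(q_1,q_2)$-bialgebra.
\item $\h_{(1,0,c,d)}$ is self-dual, and $\h_{(c,0,c,d)}$ is isomorphic to $\FQSym_{c,d}$.
\end{enumerate}\end{theo}

\begin{defi}
A parameter $q\in K^4$ is \emph{exceptional} if $q\in\Pi_{\alpha,\beta}$ for some roots of unity $\alpha,\beta\in\overline{K}$
whose orders $N,M$ satisfy $1/N+1/M>1/2$.
\end{defi}

{\bf Remark.} We have $\Pi_{\alpha,\beta}=\Pi_{-\alpha,-\beta}$. The pairs with $\alpha^2=1$ or $\beta^2=1$ give the planes
$q_2=tq_1$, $q_4=t^{\pm1}q_3$, where $t$ is any root of unity. For the $28$ other pairs, one order is $3$ and the other is $3$, $4$ or $5$.

\subsection{Bar complexes and quantum shuffles}

For an algebra $A$, the space $\Tor^A_i=\Tor_i^A(K,K)$ is the homology of the bar complex $\bigoplus_i A_+^{\otimes i}$, with
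$$d[x_1|\ldots|x_i]=\sum_{j=1}^{i-1}(-1)^{j-1}[x_1|\ldots|x_jx_{j+1}|\ldots|x_i].$$
Recall that $A$ is free if, and only if, $\Tor_2^A=0$, and that $\Tor_i^A=0$ for all $i\geq2$ in this case.
In particular, freeness can be checked over $\overline{K}$.

Let $a\neq0$. The \emph{quantum shuffle product} $u*v$ is the sum of the shuffles of the words $u$ and $v$, with a factor $a$
for each pair formed by a letter of $v$ placed before a letter of $u$. With the deconcatenation, it makes $\bigoplus V^{\otimes n}$
a $(1,a)$-bialgebra $Sh_a(V)$. The tensor algebra $T(V)$ is also a $(1,a)$-bialgebra, with $V$ primitive, and the identity of $V$ extends
to a morphism $\Omega:T(V)\longrightarrow Sh_a(V)$. In degree $n$, it is the action of $\omega_n(a)=\sum_{\sigma\in\S_n}a^{\ell(\sigma)}\sigma$.
We need the following case of Varchenko's formula \cite{V}, also proved by Zagier \cite{Z} for equal weights.

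\begin{theo}\label{varchenko}
Attach a scalar $t_{ij}$ to each pair $\{i,j\}\subseteq I$. For two words $u,v$ on $I$, multiply the $t_{ij}$ over the pairs
which $u$ and $v$ order differently. The determinant of the resulting matrix is a product of powers of the elements
$1-\prod_{\{i,j\}\subseteq S}t_{ij}^2$, where $S\subseteq I$ and $|S|\geq2$.
\end{theo}

A \emph{composition} $F=(F_1,\ldots,F_i)$ of $I$ is an ordered partition into nonempty blocks. Its \emph{cuts} are the sets
$F_1\cup\ldots\cup F_j$, for $0<j<i$. Let $W[F]$ be the space with basis the sequences $[w_1|\ldots|w_i]$, where $w_j$ is a word on $F_j$.
We put it in degree $i$. The bar differential of $*$ makes $B_a[I]=\bigoplus_FW[F]$ a complex of $\S_I$-modules, and we put
$T_i^a(n)=H_i(B_a[\{1,\ldots,n\}])$. The component of degree $n$ of $\Tor_i^{Sh_a(V)}$ is $T_i^a(n)\otimes_{\S_n}V^{\otimes n}$.
Multiplying $[w_1|\ldots|w_i]$ by the sign of the word $w_1\ldots w_i$, we obtain
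\begin{equation}\label{sign}
B_{-a}[I]\cong B_a[I]\otimes\sgn.
\end{equation}

A partition $\lambda$ \emph{occurs} in a representation of a symmetric group, or in a polynomial representation of $GL(V)$,
if the corresponding simple module does. We pass from one group to the other by Schur--Weyl duality, with $\dim V$ large enough.
The lengths of the first row and of the first column of $\lambda$ are $\lambda_1$ and $\lambda'_1$.
If $\lambda$ occurs in the tensor product of the $GL(V)$-modules $\mu$ and $\nu$, then $\lambda\supseteq\mu$ and $\lambda_1\leq\mu_1+\nu_1$.

\section{Free and cofree bialgebras}

The first proposition is the graded version of the rigidity theorem of \cite[chapter 13]{AM2}.

\begin{prop}\label{rigid}
If there is no root of unity $t$ such that $d=tc$, then every $(c,d)$-bialgebra $A$ is a free algebra.
\end{prop}

\begin{proof} Replacing $\Delta$ by $\Delta^{op}$ exchanges $c$ and $d$, so we assume $c\neq0$. Multiplying each term $x'\otimes x''$
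of the coproduct by $c^{-|x'||x''|}$, we get a $(1,t)$-bialgebra, with $t=d/c$. Let $V$ be a graded complement of $A_+^2$ in $A_+$,
let $\pi$ be the projection on $V$ along $K1\oplus A_+^2$, and put $\delta_k=\pi^{\otimes k}\circ\Delta^{(k-1)}$.
By the compatibility, $\delta_k$ vanishes on $A_+^{k+1}$ and sends $v_1\ldots v_k$ to the sum of the permutations of $v_1\otimes\ldots\otimes v_k$,
with a factor $t^{|v_i||v_j|}$ for each inverted pair. By theorem \ref{varchenko}, this endomorphism of $V^{\otimes k}$ is bijective.
Consider a nonzero element of $T(V)$ whose shortest terms have length $k$. Its image in $A$ is not killed by $\delta_k$.
So the surjection $T(V)\longrightarrow A$ is injective. \end{proof}

The second one is theorem 7 of \cite{FC} when $c=d=1$.

\begin{prop}\label{unique}
Two free and cofree $(c,d)$-bialgebras $A$, $A'$ with the same Hilbert series are isomorphic.
\end{prop}

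\begin{proof} Assume that $A$ and $A'$ are identified in degrees $<n$, together with their products and coproducts.
Put $U=\bigoplus_{0<k<n}A_k\otimes A_{n-k}$. Let $\mu:U\longrightarrow A_n$ be the product and $\delta:A_n\longrightarrow U$ the reduced coproduct,
and define $\mu',\delta'$ likewise. As $\Tor_2=0$, both $\ker\mu$ and $\ker\mu'$ are spanned by the elements $xy\otimes z-x\otimes yz$,
with $x,y,z$ of positive degrees. Dually, $\mathrm{Im}\,\delta=\mathrm{Im}\,\delta'$.
The compatibility expresses $\delta\mu$ by operations in degrees $<n$, so $\delta\mu=\delta'\mu'$.

Hence $f\mu=\mu'$ defines a bijection $f:\mathrm{Im}\,\mu\longrightarrow\mathrm{Im}\,\mu'$ with $\delta'f=\delta$.
It sends $\mathrm{Im}\,\mu\cap\ker\delta$ onto $\mathrm{Im}\,\mu'\cap\ker\delta'$. The two kernels have the same dimension,
so we can extend $f$ to $\mathrm{Im}\,\mu+\ker\delta$ in such a way that it maps $\ker\delta$ bijectively to $\ker\delta'$.
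Finally, choose a basis of a complement of $\mathrm{Im}\,\delta\mu$ in $\mathrm{Im}\,\delta$, lift it to $A_n$ and to $A'_n$,
and let $f$ send the first lift to the second. Then $f:A_n\longrightarrow A'_n$ is bijective, $f\mu=\mu'$ and $\delta'f=\delta$. \end{proof}

\section{Homology of quantum shuffle algebras}

\subsection{Relations of small degree}

\begin{lemma}\label{small} Let $n\geq2$.\begin{enumerate}
\item If $a^{k(k-1)}\neq1$ for $2\leq k\leq n$, then $\Omega$ is bijective in degrees $\leq n$, and $T_2^a(n)=0$.
\item If $a^k\neq1$ for $1\leq k\leq n$, then $\omega_n(a)$ is invertible in the representations $(n)$ and $(n-1,1)$,
and these partitions do not occur in $T_2^a(n)$.
\end{enumerate}\end{lemma}

\begin{proof} Fix a basis of $V$. If $\Omega$ is bijective in a multidegree and in all smaller ones, then $\Tor_2^{Sh_a(V)}$ vanishes
in this multidegree, because $T(V)$ is free. So the first point follows from theorem \ref{varchenko}.

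For the second, let $x,y$ be two letters. We have $x*x^k=[k+1]_a\,x^{k+1}$ and
$$x*(x^ky)-a^{k+1}(x^ky)*x=[k+1]_a(1-a^{k+2})\,x^{k+1}y.$$
Moreover, $(x^ky)*x^l$ is the sum of $x^kyx^l$ and of terms with more letters before $y$.
So $\Omega$ is surjective, hence bijective, in the multidegrees of $x^n$ and of $x^{n-1}y$ and in all smaller ones.
These are the highest weights of $(n)$ and $(n-1,1)$. \end{proof}

\begin{lemma}\label{kernel}
Let $a$ have order $6$, and put $R=T(V)/(\Lambda^3V)$. Then $R$ is a $(1,a)$-bialgebra, and $\Omega$ induces a morphism
$R\longrightarrow Sh_a(V)$ which is injective in degrees $\leq5$.
\end{lemma}

\begin{proof} On $\Lambda^3V$, the map $\Omega$ is the scalar $[3]_{-a}!=0$. By lemma \ref{small}, it has no other kernel in degrees $\leq3$.
The elements of least degree in the kernel of a bialgebra morphism are primitive, so $R$ is a quotient bialgebra.\\

{\it Degree $4$.} The spaces $\Lambda^3V\otimes V$ and $V\otimes\Lambda^3V$ meet in $\Lambda^4V$. So $(1^4)$ does not occur in $R_4$,
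and $(2,1,1)$ occurs once. By lemma \ref{small}, it remains to show that $\omega_4(a)$ is nonzero in $(2,1,1)$ and invertible in $(2,2)$.

The first assertion means that $\omega_4(-a)$ is nonzero in $(3,1)$. In $Sh_{-a}(V)$, the words $xy$ and $xx$ lie in the subalgebra generated by $V$,
and the coefficient of $xyxx$ in their product is $1$. So $\omega_4(-a)$ is nonzero in $(4)\oplus(3,1)$, and it vanishes in $(4)$.

For the second, write $\omega_4(a)=\omega_3(a)(1+as_3+a^2s_3s_2+a^3s_3s_2s_1)$, where $s_i=(i\ i+1)$.
The restriction of $(2,2)$ to $\S_3$ is $(2,1)$, where $\omega_3(a)$ is invertible. As $s_1$ and $s_3$ act in the same way in $(2,2)$,
the other factor acts as $(1+a^2s_3s_2)(1+as_3)$. It is invertible, since $(a^2s_3s_2)^3=1$ and $a^2\neq1$.\\

{\it Degree $5$.} We use the full twist, as in \cite{Fang}. The antipode of $R$ is given by
$S(v_1\ldots v_n)=(-1)^na^{n(n-1)/2}v_n\ldots v_1$, so $S^2=a^{20}\neq1$ on $R_5$.
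An element of degree $5$ of the kernel is primitive, hence fixed by $S^2$, hence zero. \end{proof}

The next lemma follows the arguments of Milnor and Moore \cite[section 4]{MM}.

\begin{lemma}\label{mm}
Let $\N$, $H$ and $R$ be $(1,a)$-bialgebras.\begin{enumerate}
\item If $\N$ is a subbialgebra of $H$, then $H$ is a free right $\N$-module.
\item If $\pi:R\longrightarrow\N$ is a surjective morphism, bijective in degrees $<k$, then $\Tor_t^R(\N,K)$ vanishes in degrees $<kt$.
\end{enumerate}\end{lemma}

\begin{proof} 1. Let $p:H\longrightarrow C=H/H\N_+$ be the projection and $s$ a graded section.
The map $c\otimes n\mapsto s(c)n$ from $C\otimes\N$ to $H$ is surjective. The map $(p\otimes Id)\Delta$ is right $\N$-linear,
so it sends $s(c)n$ to $c\otimes n$ plus terms whose first factor has smaller degree. This gives the injectivity.\\

2. Put $\delta=(Id\otimes\pi)\Delta$ and $D=\{x\in R\mid\delta(x)=x\otimes1\}$. For $x\in D$, we have $\delta(xy)=(x\otimes1)\delta(y)$,
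so $D$ is a subalgebra. As $\pi(D_+)=0$, the space $D_+$ lives in degrees $\geq k$.
By the first point applied to $\N^*\subseteq R^*$, the $\N$-comodule $R$ is isomorphic to $D\otimes\N$.
In particular, there is a comodule morphism $s:\N\longrightarrow R$ with $s(1)=1$.
The comodule morphism $x\otimes n\mapsto xs(n)$ from $D\otimes\N$ to $R$ is injective, because an element of least degree of its kernel would lie in $D\otimes1$.
By dimension, it is bijective. So $R$ is a free left $D$-module, and $\pi$ identifies $K\otimes_DR$ with $\N$.
Hence $\Tor_t^R(\N,K)=\Tor_t^D$, a subquotient of $D_+^{\otimes t}$. \end{proof}

\subsection{Gauges}

\begin{defi}
A \emph{gauge} for $a$ is a real function $\gamma$ on the set of partitions such that:
\begin{enumerate}
\item adding a box to $\lambda$ increases $\gamma(\lambda)$ by at least $1/3$ and at most $2/3$;
\item if $\lambda$ occurs in $T_i^a(n)$, where $i,n\geq0$, then $i\leq\gamma(\lambda)$.
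\end{enumerate}\end{defi}

\begin{prop}\label{gauges} The following functions are gauges for $a$:\begin{enumerate}
\item $1+\frac2k(|\lambda|-1)$, if $k\in\{3,4,5\}$ and $a^{j(j-1)}\neq1$ for $2\leq j<k$;
\item $\frac13(|\lambda|+\lambda_1+1)$, if $a$ has order $3$;
\item $\frac13(2|\lambda|-\lambda_1+2)$, if $a$ has order at least $6$.
\end{enumerate}\end{prop}

The first point is the classical bound for an algebra with no relation of degree $<k$; see the introduction of \cite{HKL}, and \cite{Ma}.\\

\begin{proof} The condition on boxes is clear. Put $H=Sh_a(V)$. If $X$ is a graded $H$-module with a compatible action of $GL(V)$,
the filtration of $X$ by the degree shows that
\begin{equation}\label{filter}
\mbox{every partition occurring in }\Tor_s^H(K,X)\mbox{ occurs in }\Tor_s^H\otimes X.
\end{equation}

{\it First step.} In the minimal equivariant resolution of $K$, the second syzygy is a quotient of $H\otimes\Tor_2^H$.
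By (\ref{filter}), a partition occurring in $\Tor_{i+2}^H$ occurs in $\Tor_i^H\otimes H\otimes\Tor_2^H$.
Let $\varphi(\lambda)$ be $|\lambda|$ or $2|\lambda|-\lambda_1$. This function is nonnegative, superadditive on tensor products,
and at least $1$ on nonempty partitions. Suppose that $\varphi\geq k$ on $\Tor_2^H$, with $k\geq2$.
Then $\varphi\geq jk$ on $\Tor_{2j}^H$ and $\varphi\geq jk+1$ on $\Tor_{2j+1}^H$. Therefore $i\leq1+\frac2k(\varphi-1)$ on $\Tor_i^H$.

With $\varphi=|\lambda|$ and lemma \ref{small}-1, we obtain point 1. If $a$ has order at least $7$, lemma \ref{small} excludes from $\Tor_2^H$
the partitions of size $\leq3$, as well as $(4)$, $(3,1)$ and $(5)$. All the others satisfy $2|\lambda|-\lambda_1\geq6$.
This proves point 3 for these orders.\\

{\it Second step.} Let $a$ have order $6$. We prove by induction on $i$ that
\begin{equation}\label{column}
3i\leq|\lambda|+\lambda_1'+1\quad\mbox{if $\lambda$ occurs in }\Tor_i^H.
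\end{equation}
Let $R$ be as in lemma \ref{kernel}. By Berger's theorem \cite{B}, see also \cite{HKL}, $R$ is $3$-Koszul:
$$\Tor_{2j}^R=\Lambda^{3j}V,\qquad\Tor_{2j+1}^R=\Lambda^{3j+1}V.$$
These partitions satisfy (\ref{column}). We use the equivariant change of rings spectral sequence
$$E^2_{s,t}=\Tor_s^H(K,X_t)\Longrightarrow\Tor_{s+t}^R,\qquad X_t=\Tor_t^R(H,K).$$
By lemmas \ref{kernel} and \ref{mm}, applied to the image $\N$ of $R$, the module $X_t$ lives in degrees $\geq6t\geq3(t+1)$ if $t\geq1$.
As $\N=H$ in degrees $\leq2$, the kernel $X_0^+$ of $X_0\longrightarrow K$ lives in degrees $\geq3$.

Let $\lambda$ occur in $\Tor_i^H$. It occurs in $\Tor_{i-1}^H(K,X_0^+)$ or in $E^2_{i,0}$. In the second case, it occurs in $\Tor_i^R$,
and we are done, or in $E^2_{i-t-1,t}$ for some $t\geq1$. By (\ref{filter}), we can therefore assume that $\lambda$ contains a partition $\mu$
occurring in $\Tor_{i-k}^H$, with $k\geq1$ and $|\lambda|\geq|\mu|+3k$. Then (\ref{column}) for $\mu$ implies (\ref{column}) for $\lambda$.

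As $\lambda'_1\leq|\lambda|+1-\lambda_1$, point 3 follows for the order $6$. Point 2 follows from (\ref{column}) and (\ref{sign}). \end{proof}

\section{Truncated bar complexes}

In this section, $a^2\neq1$ and $\gamma$ is a gauge for $a$. All the complexes are finite-dimensional.

\subsection{Excess, marks and frozen letters}\label{tools}

\begin{defi}
Let $C$ be a complex of $\S_{I_0}$-modules, where $I_0$ is a finite set. Its \emph{excess} is
$$e(C)=\max\left\{i-\gamma(\nu)+\tfrac13|\nu|\ \middle|\ \nu\mbox{ occurs in }H_i(C)\right\},$$
with $e(C)=-\infty$ if $C$ is acyclic.
\end{defi}

Suppose that $C$ has an equivariant filtration whose graded complex is a direct sum of pieces $C'$, permuted by $\S_{I_0}$,
the stabilizer of each piece being $\S_{I_0'}$ for some $I_0'\subseteq I_0$. Inducing from $\S_{I_0'}$ only adds boxes to partitions,
and $\gamma(\nu)-\frac13|\nu|$ does not decrease when a box is added. Hence
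\begin{equation}\label{pieces}
e(C)\leq\max_{C'}e(C'),
\end{equation}
where $e(C')$ is taken with respect to the stabilizer of $C'$. We now describe two constructions for a subcomplex $C$ of $B_a[I]$ spanned by basis elements.\\

{\bf Marks.} A basis element $[w_1|\ldots|w_l]$ can be marked in $2l+1$ positions: on one of its words, or in one of its $l+1$ gaps,
where we insert a marked empty word. The product of a marked word with another word is marked.
The marked basis elements of $C$ span a complex $C^\circ$.

Filter $C^\circ$ by the number $l$ of nonempty words. For fixed $w_1,\ldots,w_l$, the graded complex is, up to signs and a shift,
the chain complex of a line with $l$ vertices (the words) and $l+1$ edges (the gaps). We shall use two consequences.
\begin{enumerate}
\item[(M1)] The homology of this line is spanned by the alternating sum of the gaps. Taking this sum anticommutes with $d$,
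so $H_i(C^\circ)\cong H_{i-1}(C)$ and $e(C^\circ)=e(C)+1$.
\item[(M2)] The positions on one side of a given word, this word included, span an acyclic subcomplex of the line.
\end{enumerate}

{\bf Freezing a letter.} Let $p\in I$. In each basis element, write the word containing $p$ as $upv$. The differential cannot shorten $u$,
so we filter $C$ by the length of $u$. The graded complex is a direct sum indexed by $u$, in which
$$(upv)*w=up\,(v*w),\qquad w*(upv)=a^{|w||up|}\,up\,(w*v).$$
Multiply each basis element by $a^{-|up|L}$, where $L$ is the number of letters in the words to the left of $upv$.
This removes the last scalar. Erasing $up$ and marking $v$, we identify the summand indexed by $u$
with a subcomplex of $B_a[I\setminus J]^\circ$, where $J$ is the set of letters of $up$.
If $p\notin I_0$, its stabilizer in $\S_{I_0}$ is $\S_{I_0\setminus J}$.

\subsection{Families of words}

A \emph{family} $\g$ is a finite set of words on disjoint sets, together with a set $I_0$ of distinguished one-letter members.
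If its members are nonempty, $B(\g)$ is the subcomplex of the bar complex spanned by the sequences $[w_1|\ldots|w_i]$
in which each $w_j$ is a shuffle of some members of $\g$, each member being used once. If we add the empty word to $\g$,
the associated complex is by definition $B(\g)^\circ$. The group $\S_{I_0}$ acts on these complexes.
The \emph{cost} $c(\g)$ is the sum of the costs of the members:
$$\begin{array}{c|c|c|c|c}
\mbox{member}&\mbox{letter of }I_0&\mbox{length}\geq2&\mbox{other letter}&\mbox{empty word}\\
\hline\mbox{cost}&1/3&1/2&2/3&1
\end{array}$$

Assume that the members are nonempty, and freeze the first letter $p$ of a member $g\notin I_0$.
The prefix $u$ is a shuffle of nonempty prefixes of some other members, which we call \emph{absorbed}.
The remaining letters of $g$ and of the absorbed members form a subword $\tilde g$ of $v$, which the differential preserves.
Fixing $u$ and $\tilde g$, we obtain the piece $B(\tilde\g)$, where $\tilde\g$ is deduced from $\g$ by replacing $g$ and the absorbed members
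with the single, undistinguished member $\tilde g$. This family has fewer letters than $\g$, and $|\tilde g|\geq|g|-1$.
As $\tilde g$ contains no letter of $I_0$, inequality (\ref{pieces}) applies to these pieces.

\begin{lemma}\label{family}
For any family $\g$, we have $e(B(\g))\leq c(\g)+\frac16$.
\end{lemma}

\begin{proof} We use induction on the number of letters. By (M1), we can assume that no member is empty.
Call a member \emph{long} if it has at least two letters.

If there is no long member, then $B(\g)=B_a[I]$. A partition $\nu$ occurring in the restriction of $H_i$ to $\S_{I_0}$
is obtained by removing $|I\setminus I_0|$ boxes from a partition $\lambda$ with $i\leq\gamma(\lambda)$.
So $i\leq\gamma(\nu)+\frac23|I\setminus I_0|$, that is, $e(B(\g))\leq c(\g)$.

If there is one long member, we freeze its first letter repeatedly, until it has length one.
The resulting families have no long member, and cost at most $c(\g)-\frac12+\frac23$. The previous case concludes.

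Now let $g_1=p_1g_1'$ and $g_2=p_2g_2'$ be two long members. It is enough to bound $e(B(\g))$ by the excesses of families
with fewer letters and with cost at most $c(\g)$. Let $C$ be the subcomplex spanned by the basis elements in which
a letter other than $p_1,p_2$ precedes $p_1$ or $p_2$ inside a word. We treat $C$ and $B(\g)/C$ in turn.\\

{\it First step.} In $C$, freeze $p_1$, with prefix $u$. Suppose that $u$ contains $p_2$. If $u=p_2$, the pieces are zero.
Otherwise they are whole complexes $B(\tilde\g)$, where $g_1$, $g_2$ and possibly other members are replaced by one word.
The cost has not increased.

If $u$ does not contain $p_2$, then $g_2$ is not absorbed, and we next freeze $p_2$, with prefix $u'$.
The pieces are zero if $u$ and $u'$ are both empty, and are whole complexes of families otherwise.
In such a family, either $g_1$ and $g_2$ have been merged into one member, or $g_1$, $g_2$ and at least one more member
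have been replaced by two nonempty words. Since $\frac23+\frac23=\frac12+\frac12+\frac13$, the cost has not increased.\\

{\it Second step.} Let $\g'$ be obtained by replacing $g_1,g_2$ with $g'_1,g'_2$. Let $B^{\leq}\subseteq B(\g')$ be the subcomplex
where the word containing $g'_1$ is equal to, or to the left of, the word containing $g'_2$. Define $B^{\geq}$ symmetrically.

In a basis element of $B(\g)/C$, the letters $p_1,p_2$ begin two different words, or are the first two letters of one word.
In this quotient,
$$(p_1v_1)*(p_2v_2)=a^{|v_1|}(p_1p_2+a\,p_2p_1)(v_1*v_2),$$
and similarly with the indices exchanged. Multiply each basis element by $a^{-L_1-L_2}$, where $L_k$ counts the letters other than $p_1,p_2$
in the words to the left of the word of $p_k$. This removes $a^{|v_1|}$ and the similar scalars in the other products.
So we obtain a chain map from $B^\leq$ to $B(\g)/C$ by restoring $p_1$ and $p_2$ at the beginning of their words,
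with the prefix $p_1p_2+a\,p_2p_1$ when these words coincide. For $B^\geq$, we use $p_2p_1+a\,p_1p_2$.
As $a^2\neq1$, the two prefixes are linearly independent, and
$$B(\g)/C\cong B^\leq\oplus B^\geq.$$

In $B^\leq$, freeze the first letter of $g'_1$. If $g'_2$ is absorbed, the piece is the whole complex of a family, and we stop.
If not, the piece is again of the form $B^\leq$, with $\tilde g$ in place of $g'_1$. It is acyclic by (M2) if $\tilde g$ is empty;
otherwise we repeat the operation. In each family where we stop, $g_1$, $g_2$ and possibly other members have been replaced by one word,
of cost at most $1$. So the cost has not increased. The same argument applies to $B^\geq$. \end{proof}

\subsection{Truncation by a half-space}

For $\xi\in\R^I$ and $S\subseteq I$, we put $\xi(S)=\sum_{x\in S}\xi_x$, and similarly for words. We call $S$ \emph{null} if $\xi(S)=0$.

\begin{defi}
Assume that $I$ is null. We denote by $B_a^\xi\subseteq B_a[I]$ the subcomplex given by the compositions whose cuts $S$ all satisfy $\xi(S)\geq0$.
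We put $I_0(\xi)=\{x\mid\xi_x=0\}$, and we let $\rho(\xi)$ be the dimension of the span of the indicator functions of the null subsets.
\end{defi}

\begin{lemma}\label{dyck}
Let $D\subseteq B_a^\xi$ be spanned by the sequences of null words all of whose prefixes $u$ satisfy $\xi(u)\geq0$.
Then the inclusion of $D$ in $B_a^\xi$ is a quasi-isomorphism.
\end{lemma}

\begin{proof} Write each word as $w=w^-w^+$, where $w^-$ is the shortest prefix on which $\xi$ is minimal.
If $w$ is a shuffle of $u$ and $v$, then $\xi(w^-)\geq\xi(u^-)+\xi(v^-)$, and in case of equality $|w^-|\geq|u^-|+|v^-|$.
Both equalities hold exactly when $w$ begins with a shuffle of $u^-$ and $v^-$.
So we can filter $B_a^\xi$ by the pair $(\sum_j\xi(w_j^-),\sum_j|w_j^-|)$, ordered lexicographically. In the graded complex,
$$u*v=a^{|u^+||v^-|}(u^-*v^-)(u^+*v^+).$$
The greatest value $(0,0)$ gives the subcomplex $D$, because $I$ is null. Let us show that the other graded pieces are acyclic.

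In a basis element of such a piece, let $w_j$ be the first word with $w_j^-$ nonempty. Filter by the number of words after $w_j$.
In the new graded complex, $w_j^-$ and the later words are fixed. What varies is $[w_1|\ldots|w_{j-1}]\otimes w_j^+$, on a fixed set of letters $S$.
These words range over the basis of the subalgebra $A$ of words with nonnegative prefix sums, the last one being possibly empty.
After rescaling as in section \ref{tools}, we recognize the component on $S$ of the bar resolution $\bigoplus_kA_+^{\otimes k}\otimes A$ of $K$.
It is acyclic, because $\xi(S)\geq-\xi(w_j^-)>0$ forces $S\neq\emptyset$. \end{proof}

\begin{prop}\label{half}
Put $I_0=I_0(\xi)$ and $s(\xi)=\rho(\xi)-|I_0|$. If $\nu$ occurs in the $\S_{I_0}$-module $H_i(B_a^\xi)$, then
$$i\leq\gamma(\nu)+\frac{s(\xi)}2+\frac16.$$
\end{prop}

\begin{proof} We prove that $e(B_a^\xi)\leq\frac13|I_0|+\frac12s(\xi)+\frac16$ by induction on $|I|$.
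Note that $s(\xi)$ is the dimension of the span $Z$ of the indicator functions of the null subsets of $I\setminus I_0$.\\

{\it First case.} The minimal nonempty null sets are pairwise disjoint. They then form a partition of $I$, and the null sets are the unions of its blocks.
These blocks are the singletons of $I_0$ and $s(\xi)$ sets with at least two elements. Let $B'$ be the subcomplex given by the compositions into null sets.
As $D\subseteq B'\subseteq B_a^\xi$, lemma \ref{dyck} shows that $H_*(B_a^\xi)$ is a quotient of $H_*(B')$.
Now $B'$ is the direct sum of the $B(\g)$, where $\g$ consists of one word on each block.
These families have cost $\frac13|I_0|+\frac12s(\xi)$, and lemma \ref{family} concludes.\\

{\it Second case.} Some letter $p$ lies in two distinct minimal null sets $S_1,S_2$. These sets do not meet $I_0$.
Freeze $p$, and consider the piece with prefix $u$. Let $J$ be the set of letters of $up$, and $h=\xi(J)$.
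Fix a basis element $[w_1|\ldots|w_l]$ of $B_a[I\setminus J]$ and put $\sigma_k=\xi(w_1\ldots w_k)$, so that $\sigma_0=0$ and $\sigma_l=-h$.
The mark is allowed on $w_j$ if $\sigma_k\geq0$ for $k<j$ and $\sigma_k+h\geq0$ for $k\geq j$.
It is allowed in the gap following the first $j$ words if, moreover, $\sigma_j\geq0$.
\begin{itemize}
\item Let $h>0$. If some $\sigma_k+h$ is negative, no position is allowed. Otherwise, the allowed positions are $w_j$ and those on its left,
where $j$ is the first index with $\sigma_j<0$.
\item Let $h<0$. If some $\sigma_k$ is negative, no position is allowed. Otherwise, the allowed positions are $w_{j+1}$ and those on its right,
where $j$ is the last index with $\sigma_j+h<0$.
\end{itemize}
By (M2), the piece is acyclic if $h\neq0$. If $h=0$, it is $(B_a^{\xi'})^\circ$, where $\xi'$ is the restriction of $\xi$ to $I\setminus J$.
By (M1), (\ref{pieces}) and the induction hypothesis, it is enough to prove that $s(\xi')\leq s(\xi)-2$.

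Let $Z'$ be the analogue of $Z$ for $\xi'$, and put $J'=J\setminus I_0$. Then $Z'\oplus\R1_{J'}\subseteq Z$.
If equality held, every element of $Z$ would be constant on $J'$. As $p\in J'$, the null set $J'$ would be contained in $S_1$ and in $S_2$,
so $S_1=J'=S_2$ by minimality. This is a contradiction. \end{proof}

\section{Homology of a Hadamard product}

\subsection{A spectral sequence}

Let $I=\{1,\ldots,n\}$, with $n\geq1$. We put $B_{a,b}[I]=\bigoplus_FW[F]\otimes W[F]$, the degree being the number of blocks of $F$.
The differential is the bar differential, where two blocks are merged by the product with parameter $a$ in the first factor,
and by the product with parameter $b$ in the second.

The hyperplanes $\xi(S)=0$ divide $E=\{\xi\in\R^I\mid\xi(I)=0\}$ into relatively open cones, called \emph{faces}.
We choose a point $\xi$ in each face $\sigma$. The objects $B_a^\xi$, $I_0(\xi)$ and $\rho(\xi)$ only depend on $\sigma$,
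and $\sigma$ has codimension $\rho(\xi)-1$. Let $o_\sigma$ be the $K$-line spanned by the coorientations of $\sigma$.

\begin{prop}\label{spectral}
There is an $\S_n$-equivariant spectral sequence converging to $H_*(B_{a,b}[I])$, whose differentials lower the dimension of the faces,
and whose first page in total degree $k$ is
$$\bigoplus_\sigma\ \bigoplus_{i+j-\rho(\xi)=k}o_\sigma\otimes H_i(B_a^\xi)\otimes H_j(B_b^{-\xi}).$$
\end{prop}

\begin{proof} In this proof, we lower the degrees of the bar complexes by one, so that the degree is the number of cuts.
Let $C(E)=\bigoplus o_\sigma$ be the cellular Borel--Moore complex, with $o_\sigma$ in degree $-\mathrm{codim}\,\sigma$.
Its signs are those of the exterior derivative, cooriented faces being seen as currents. The complex $B_a^\xi$ can only grow
when $\xi$ moves to the boundary of its face, so
$$\mathcal C=\bigoplus_\sigma o_\sigma\otimes B_a^\xi\otimes B_b^{-\xi}$$
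is a subcomplex of $C(E)\otimes B_a[I]\otimes B_b[I]$. Its filtration by $\dim\sigma$ has the required first page.
It remains to construct an equivariant quasi-isomorphism $\iota:B_{a,b}[I]\longrightarrow\mathcal C$.\\

{\it First step.} The complex $C(\R)$ has a basis $y_+,y_-,z$, formed by the two half-lines and the origin, with $dy_\pm=\pm z$.
Let $L$ be the complex with basis $1$ in degree $0$ and $\epsilon$ in degree $1$, with $d\epsilon=1$. In $C(\R)\otimes L\otimes L$, the element
$$\theta=y_+\otimes\epsilon\otimes1+y_-\otimes1\otimes\epsilon-z\otimes\epsilon\otimes\epsilon$$
has degree $1$, and $d\theta=(y_++y_-)\otimes1\otimes1$.

Let $F$ have cuts $S_1\subset\ldots\subset S_l$. The linear map $\pi:\xi\mapsto(\xi(S_k))_k$ from $E$ to $\R^l$ is surjective,
so taking preimages gives a chain map $\pi^*:C(\R)^{\otimes l}\longrightarrow C(E)$. For $x\in W[F]$, define a chain map
$\phi_x^a:L^{\otimes l}\longrightarrow B_a[I]$ as follows: a tensor of $1$'s and $\epsilon$'s is sent to the element obtained from $x$
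by multiplying across the cuts which carry a $1$. We put
$$\iota(x\otimes x')=(\pi^*\otimes\phi_x^a\otimes\phi_{x'}^b)(\theta^{\otimes l}),$$
the factors being reordered with the usual sign rule. A cut $S$ is kept in the first bar complex only where $\xi(S)\geq0$,
and in the second only where $\xi(S)\leq0$, so this element lies in $\mathcal C$.
Replacing the $k$-th factor $\theta$ by $d\theta$ removes the condition on $\xi(S_k)$ and multiplies across $S_k$ on both sides.
So $\iota$ is a chain map. It is equivariant by construction.\\

{\it Second step.} In $\mathcal C$, the space $W[F]\otimes W[G]$ is tensored with the Borel--Moore complex of the closed convex cone
$$E_{F,G}=\{\xi\in E\mid\xi\geq0\mbox{ on the cuts of }F,\ \xi\leq0\mbox{ on the cuts of }G\}.$$
If $F=G$, this is a subspace, and its homology is spanned by its fundamental class.
Suppose that $S$ is a cut of $F$ and not of $G$. There exist $x\in S$ and $y\notin S$ such that the block of $y$ in $G$ does not come after that of $x$.
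Then $1_x-1_y$ lies in $E_{F,G}$ and its opposite does not. So this cone is not a subspace: it is homeomorphic to a closed half-space,
and its Borel--Moore homology is zero. By symmetry, this holds whenever $F\neq G$.

Filter $\mathcal C$ by the number of sets which are cuts of $F$ or of $G$, and $B_{a,b}[I]$ by the number of cuts. The map $\iota$ respects these filtrations.
In the graded complex of $\mathcal C$, the terms with $F\neq G$ form a subcomplex. It is acyclic, as one sees by filtering it by the sum of the degrees of $F$ and $G$.
Modulo this subcomplex, $\iota(x\otimes x')=\pm[E_{F,F}]\otimes x\otimes x'$. So $\iota$ is a quasi-isomorphism. \end{proof}

\subsection{Application to plane posets}

\begin{cor}\label{bound}
Let $q\in\Pi_{\alpha,\beta}$, with $q_1q_3\neq0$, $\alpha^2\neq1$ and $\beta^2\neq1$. Let $\gamma,\gamma'$ be gauges for $\alpha,\beta$.
There is a spectral sequence converging to the component of degree $n$ of $\Tor_*^{\A_q}$, such that:
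\begin{enumerate}
\item its first page vanishes in total degree $k$, unless $k\leq\gamma(\nu)+\gamma'(\nu)-|\nu|+\frac13$ for some partition $\nu$ with $|\nu|\leq n$;
\item its first page contains $(T_i^\alpha(n)\otimes T_j^\beta(n))^{\S_n}$ in total degree $i+j-n$, and all the differentials vanish on this space.
\end{enumerate}\end{cor}

\begin{proof} Put $a=\alpha$ and $b=-\beta$. The rescaling $P\mapsto q_1^{h(P)}q_3^{r(P)}P$ of \cite[section 4.3]{F}
is an isomorphism from $\A_{(1,ab,b,a)}$ to $\A_q$. In terms of pairs of words, the product of $\A_{(1,ab,b,a)}$ shuffles the first words with parameter $a$
and the second words with parameter $b$. Indeed, let $x$ belong to the left factor and $y$ to the right one.
The relations $x<_hy$, $y<_hx$, $x<_ry$, $y<_rx$ mean that the pair is inverted in no word, in both, in the second only, and in the first only.
So the bar complex of $\A_q$ in degree $n$ is the complex of $\S_n$-coinvariants of $B_{a,b}[I]$, which we identify with the invariants.
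We take invariants in proposition \ref{spectral}.

The contribution of the orbit of a face $\sigma$ is the space of invariants of its term under its stabilizer. This stabilizer contains $\S_{I_0}$, where $I_0=I_0(\xi)$.
The group $\S_{I_0}$ fixes $\sigma$ pointwise, so it acts on $o_\sigma$ by its determinant on $E$, which is the sign.
The isomorphism (\ref{sign}) respects the truncations. Hence the contribution embeds in the sum of the spaces
$$\left(H_i(B_\alpha^\xi)\otimes H_j(B_\beta^{-\xi})\right)^{\S_{I_0}}.$$
If such a space is nonzero, a partition $\nu$ of $|I_0|$ occurs in both factors. By proposition \ref{half},
$i+j\leq\gamma(\nu)+\gamma'(\nu)+\rho(\xi)-|\nu|+\frac13$, which is the first point.
The second point is the contribution of the face $\{0\}$, for which $\rho=n$. \end{proof}

\section{Self-duality results}

\subsection{Cofreeness}

\begin{theo}\label{cofree}
The coalgebra $\h_q$ is cofree if, and only if, $q$ is not exceptional.
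\end{theo}

\begin{proof} We study the freeness of $\A_q$, and we can assume that $K$ is algebraically closed.\\

{\it First step.} By theorem \ref{foissy}-1 and duality, $\A_q$ underlies a $(q_1,q_2)$-bialgebra and a $(q_3,q_4)$-bialgebra.
By proposition \ref{rigid}, it is free unless $q_2=tq_1$ and $q_4=t'q_3$ for roots of unity $t,t'$.
This last condition says that $q$ lies on some plane $\Pi_{\alpha,\beta}$, and every exceptional parameter satisfies it.
So we now assume that $q\in\Pi_{\alpha,\beta}$. If $q_1q_3=0$, we can choose $t=t'$, hence $\beta=1$.\\

{\it Second step.} Suppose that $\alpha^2=1$ or $\beta^2=1$, so that $q$ is exceptional. Put $t=-\alpha\beta$, and let $\bullet$ be the plane poset with one element.
The coefficient of $P=(u,v)$ in the power $\bullet^n$ is a sum over the orderings of $P$.
If $\beta^2=1$, then $q_2=tq_1$ and $q_4=tq_3$. Counting the inversions with respect to $u$, we find that this coefficient is $q_1^{h(P)}q_3^{r(P)}[n]_t!$.
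If $\alpha^2=1$, then $q_2=tq_1$ and $q_3=tq_4$, and counting the inversions with respect to $v$ gives $q_1^{h(P)}q_4^{r(P)}[n]_t!$.
So $\bullet$ is nilpotent if $t\neq1$. If $t=1$, then $\A_q$ is commutative, and its components of degrees $1$ and $2$ have dimensions $1$ and $2$.
In both cases, $\A_q$ is not free.

From now on, the hypotheses of corollary \ref{bound} hold. Its conclusions are symmetric in $\alpha$ and $\beta$.\\

{\it Third step.} Suppose that $q$ is not exceptional. If $\alpha^6\neq1$ and $\beta^6\neq1$, we take $\gamma=\gamma'=\frac12(|\nu|+1)$,
by proposition \ref{gauges}-1. Otherwise, by symmetry and up to a common change of sign, $\alpha$ has order $3$.
Then $\beta$ has order at least $6$, and we take
$$\gamma(\nu)=\tfrac13(|\nu|+\nu_1+1),\qquad\gamma'(\nu)=\tfrac13(2|\nu|-\nu_1+2).$$
In both cases, $\gamma(\nu)+\gamma'(\nu)-|\nu|=1$. By corollary \ref{bound}, $\Tor_k^{\A_q}=0$ for $k>\frac43$, so $\A_q$ is free.\\

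{\it Last step.} Suppose that $q$ is exceptional. As $q$ determines $(\alpha,\beta)$ up to a common sign,
we can assume that $\alpha$ has order $3$ and that $\beta$ has order $M\in\{3,4,5\}$. Put $n=3M+1$, and take the gauges of proposition \ref{gauges}-1
with $k=3$ and $k=M$. For $|\nu|\leq n$,
$$\gamma(\nu)+\gamma'(\nu)-|\nu|=1+\frac{6-M}{3M}(|\nu|-1)\leq7-M.$$
So the first page vanishes in total degrees $>7-M$.

If $a$ has order $k\geq2$, the elements of degree $<k$ of $Sh_a(K)$ form a subalgebra isomorphic to $K[X]/(X^k)$, which is a retract of $Sh_a(K)$.
The periodic resolution over $K[X]/(X^k)$ then shows that the trivial representation occurs in $T_{2j+1}^a(jk+1)$ for all $j$.
Hence $(T_{2M+1}^\alpha(n)\otimes T_7^\beta(n))^{\S_n}\neq0$. This space has total degree $7-M$.
The differentials vanish on it, and none can reach it. So $\Tor_{7-M}^{\A_q}\neq0$. As $7-M\geq2$, the algebra $\A_q$ is not free. \end{proof}

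\subsection{Pairings and isomorphism with free quasi-symmetric functions}

\begin{theo}\label{main}
Let $q\in K^4$. The following conditions are equivalent:
\begin{enumerate}
\item $q$ is not exceptional.
\item $\h_q$ is cofree.
\item $\h_q$ is isomorphic to $\h_{(1,0,q_3,q_4)}$.
\item $\h_q$ is self-dual.
\end{enumerate}
If $q_3\neq0$, they are also equivalent to:
\begin{enumerate}
\item[5.] $\h_q$ is isomorphic to $\FQSym_{q_3,q_4}$.
\end{enumerate}\end{theo}

\begin{proof} $1\Longleftrightarrow2$ is theorem \ref{cofree}.

$2\Longrightarrow3$. The parameter $(1,0,q_3,q_4)$ is not exceptional. So both objects are free and cofree $(q_3,q_4)$-bialgebras,
with Hilbert series $\sum n!X^n$, and proposition \ref{unique} applies.

$3\Longrightarrow4$. We transport the pairing of theorem \ref{foissy}-2.

$4\Longrightarrow2$. The pairing identifies $\A_q$ with the free algebra $(\h_{\PP},m)$.

$2\Longleftrightarrow5$. If $q_3\neq0$, the parameter $(q_3,0,q_3,q_4)$ is not exceptional. So $\FQSym_{q_3,q_4}$ is free and cofree,
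by theorems \ref{foissy} and \ref{cofree}. We conclude with proposition \ref{unique}. \end{proof}

\begin{cor}\begin{enumerate}
\item The Hopf algebra $\h_{(q_1,q_2,1,1)}$ is isomorphic to $\FQSym$ if, and only if, $q_1\neq q_2$.
\item If $K\subseteq\R$, then $\h_q$ is self-dual if, and only if, $(q_2,q_4)\neq\pm(q_1,q_3)$.
\end{enumerate}\end{cor}

\begin{proof} 1. The parameter lies on $\Pi_{\alpha,\beta}$ when $\beta=-\alpha$ and $q_2=\alpha^2q_1$.
If one of $\alpha,-\alpha$ has order $3$, the other has order $6$. So the inequality on the orders holds exactly for $\alpha=\pm1$.

2. The real points of the planes with $\alpha^2=1$ or $\beta^2=1$ are given by $(q_2,q_4)=\pm(q_1,q_3)$.
They include all the real exceptional points with $q_1q_3=0$. If a real point of $\Pi_{\alpha,\beta}$ has $q_1q_3\neq0$,
then $\alpha\beta$ and $\alpha\beta^{-1}$ lie in $\{1,-1\}$. So $\alpha^4=\beta^4=1$, and the plane is not sporadic. \end{proof}

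{\bf Remarks.}\begin{enumerate}
\item The proof of $4\Longrightarrow2$ does not use the symmetry. For exceptional $q$, every homogeneous Hopf pairing on $\h_q$ is therefore degenerate.
\item The pairing of theorem \ref{main} is built by induction on the degree, and it cannot always be the explicit pairing $\langle-,-\rangle_q$ of \cite{F}.
In degree $2$, the latter has determinant $2q_1q_2(q_3+q_4)-(q_1+q_2)^2$. This vanishes at $(1,1,2,0)$, which is not exceptional.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AM1}
Marcelo Aguiar and Swapneel Mahajan, \emph{On the Hadamard product of Hopf monoids}, Canad. J. Math. \textbf{66} (2014), arXiv:1209.1363.

\bibitem{AM2}
Marcelo Aguiar and Swapneel Mahajan, \emph{Bimonoids for hyperplane arrangements}, Cambridge University Press, 2020.

\bibitem{B}
Roland Berger, \emph{Koszulity for nonquadratic algebras}, J. Algebra \textbf{239} (2001), 705--734.

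\bibitem{ETW}
Jordan S. Ellenberg, TriThang Tran, and Craig Westerland, \emph{Fox--Neuwirth--Fuks cells, quantum shuffle algebras,
and Malle's conjecture for function fields}, arXiv:1701.04541.

\bibitem{Fang}
Xin Fang, \emph{On defining ideals and differential algebras of Nichols algebras}, arXiv:1104.0973.

\bibitem{FKS}
Michael Finkelberg, Mikhail Kapranov, and Vadim Schechtman, \emph{Fourier--Sato transform on hyperplane arrangements}, arXiv:1712.07432.

\bibitem{FC}
Lo{\"\i}c Foissy, \emph{Free and cofree Hopf algebras}, J. Pure Appl. Algebra \textbf{216} (2012), 480--494, arXiv:1010.5402.

\bibitem{F}
Lo{\"\i}c Foissy, \emph{Deformation of the Hopf algebra of plane posets}, arXiv:1204.3203.

\bibitem{FB}
Lo{\"\i}c Foissy, \emph{Bruhat order on plane posets and applications}, arXiv:1211.5449.

\bibitem{HKL}
Ph\`ung H\^o Hai, Beno\^{\i}t Kriegk, and Martin Lorenz, \emph{$N$-homogeneous superalgebras}, J. Noncommut. Geom. \textbf{2} (2008), 1--51, arXiv:0704.1888.

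\bibitem{KS}
Masaki Kashiwara and Pierre Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{LR}
Jean-Louis Loday and Mar{\'\i}a Ronco, \emph{On the structure of cofree Hopf algebras}, J. Reine Angew. Math. \textbf{592} (2006), 123--155.

\bibitem{Ma}
Zhao Yu Ma, \emph{Optimal homological vanishing: cancellation of character sums and Patterson's conjecture over $\mathbb{F}_q[t]$}, arXiv:2606.26440.

\bibitem{MM}
John W. Milnor and John C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{V}
Alexandre Varchenko, \emph{Bilinear form of real configuration of hyperplanes}, Adv. Math. \textbf{97} (1993), 110--144.

\bibitem{Z}
Don Zagier, \emph{Realizability of a model in infinite statistics}, Comm. Math. Phys. \textbf{147} (1992), 199--210.

\end{thebibliography}

\end{document}
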